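\documentclass[oneside,article]{memoir}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\counterwithout{section}{chapter}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\ghom}{\operatorname{hom}^{\otimes}}
\newcommand{\Graph}{\mathsf{Graph}}
\newcommand{\Wh}{\mathsf{Wh}}

\title{The discrete homotopy hypothesis for Whitehead graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
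\maketitle

\begin{abstract}
We study the graphs into which maps extend, up to strong homotopy, along weak equivalences of countable graphs.
These \emph{Whitehead graphs} are the discrete counterpart of Kan complexes.
We show that a Whitehead graph has only finitely many non-trivial A-groups, and that the graph of maps into it models the full mapping space of the nerves.

It follows that Whitehead graphs model exactly the truncated homotopy types, and that Brown representability, up to strong homotopy, holds for a cohomology theory exactly when its spectrum is bounded above.
\end{abstract}

\tableofcontents*

\section*{Introduction}

Discrete homotopy theory \cite{BKLW,BBLL} assigns to a pointed graph a sequence of groups $A_n(G,v)$.
Carranza and Kapulkin \cite{CK24} proved that these are the homotopy groups of a space $\N G$, the cubical nerve of $G$.
Their work led to the \emph{discrete homotopy hypothesis}, the conjecture that $\N$ is an equivalence between the homotopy theories of graphs and of spaces.
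One reason for wanting it was to import classical theorems, Brown representability among them, into graph theory \cite[Introduction]{CK26}.

The hypothesis holds after localizing both sides at $n$-equivalences, by \cite{KM} for $n=1$ and by \cite{CK26} for all $n$.
It also holds for directed graphs \cite{EIXYZ}, and Wille \cite{Wil} has realized every sequence of homotopy groups by a graph.
For undirected graphs, however, it is false: Ivanov and Xu \cite{IX} recently showed that $S^2\vee S^2$ is not the nerve of any graph.
This leaves the question of what the correct statement is.

In classical homotopy theory, one rarely inverts weak equivalences formally.
One passes instead to Kan complexes, for which actual maps and actual homotopies already give the right answer.
Up to homotopy equivalence, these are the simplicial sets $R$ such that every map into $R$ extends, up to homotopy, along every weak equivalence.
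This property makes sense for graphs.
Write $\times$ for the categorical product of graphs, which is the product preserved by the nerve, and $R^H$ for the associated exponential graph.
A \emph{strong homotopy} is a map $H\times I_m\to R$, where $I_m$ is a path.
We call $R$ a \emph{Whitehead graph} if, for every weak equivalence $w\colon H\to H'$ of countable graphs, every map $H\to R$ is strongly homotopic to one that factors through $w$.
(Some bound on cardinalities is needed; see Remark~\ref{rem:size}.)

Our main technical results determine these graphs.

\begin{theorem*}[cf.\ Theorems~\ref{thm:replacement} and~\ref{thm:main}]\leavevmode
\begin{enumerate}
\item A Whitehead graph has only finitely many non-trivial A-groups.
\item If $R$ is a Whitehead graph and $H$ is countable, then $\N(R^H)\simeq\Map(\N H,\N R)$.
The same holds for the graph $\ghom(H,R)$ of maps and A-homotopies.
\item For every graph $G$ and $n\geq 0$, there is a natural $n$-equivalence $G\to L_nG$ to a Whitehead graph whose nerve is $n$-truncated.
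\end{enumerate}
\end{theorem*}

The first part is the most surprising, since the definition of a Whitehead graph makes no reference to a dimension, and its analogue for simplicial sets is false.
The reason it holds is metric.
Applied to disjoint unions, the definition forces a single bound on the length of all homotopies into $R$.
We use this bound to compress any element of $A_n(R)$ into a box of side $O(\log n)$, in such a way that the map tolerates diagonal steps.
A box of side less than $\sqrt{n/2}$ is missed by a lattice generated by such steps, and this makes the element trivial.

Together, the three parts give a form of the hypothesis that is true and cannot be extended.

\begin{theorem*}[cf.\ Theorem~\ref{thm:hypothesis}]
The nerve induces an equivalence between the $\infty$-category of Whitehead graphs, localized at weak equivalences, and the $\infty$-category of truncated spaces.
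\end{theorem*}

They also settle the representability problem for theories pulled back from spaces.

\begin{theorem*}[Brown representability; cf.\ Theorem~\ref{thm:brown}]
For a space $X$, the functor $H\mapsto[\N H,X]$ on countable graphs is represented by a graph, up to strong homotopy, if and only if $X$ is truncated.
In that case, the same graph represents it up to A-homotopy.
\end{theorem*}

In particular, discrete cubical cohomology classes are A-homotopy classes of graph maps into a fixed graph.
By contrast, no graph represents K-theory, complex cobordism or stable cohomotopy up to strong homotopy.

The equivalence of \cite{CK26} describes maps of $n$-types by zigzags of graph maps; part (2) above replaces these by single maps and single homotopies.
The Eilenberg--MacLane graphs of \cite{Wil} are specified by their A-groups, while those obtained here also have the universal property.
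Representability for directed graphs is studied in \cite{LMNP}.

Several ingredients come from earlier work.
Section~\ref{sec:cylinders} uses the partial Mayer--Vietoris argument of \cite{BGJW}, as developed in \cite{CK26,Wil}, and Construction~\ref{con:L} is a small object argument in the style of Bousfield \cite{Bou}.
That a map which is trivial on a suitable lattice becomes null in the nerve is also the principle behind \cite[Thm.~2.4]{IX}, although we use no result of that paper.
Our lattice comes from the Hadamard lower bound in discrepancy theory \cite{Spe}.

Two questions remain open.
We do not determine which spaces are nerves of arbitrary graphs.
Nor do we know whether part (1) remains true if strong homotopy is weakened to A-homotopy in the definition of a Whitehead graph.

\textbf{Organization of the paper.}
Section~\ref{sec:graphs} recalls what we need about graphs and their nerves.
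In Section~\ref{sec:cylinders}, we compare cylinders of graphs with homotopy pushouts.
Whitehead graphs are introduced and constructed in Section~\ref{sec:whitehead}.
Section~\ref{sec:main} contains the proof of the main theorem, and Section~\ref{sec:consequences} its consequences.

\section{Discrete homotopy theory}\label{sec:graphs}

\subsection*{Two products of graphs}

A \emph{graph} is a set with a reflexive symmetric relation $\sim$, and a \emph{graph map} is a function preserving it.
``Countable'' includes finite.
We write $I_m$ for the path on $\{0,\dots,m\}$ and $I_\infty$ for the path on $\Z$.
The edges of a quotient graph are the images of the original edges.

There are two graph structures on the product of the vertex sets of $G$ and $H$.
In the \emph{categorical product} $G\times H$, we have $(x,y)\sim(x',y')$ if $x\sim x'$ and $y\sim y'$.
In the \emph{box product} $G\otimes H$, we require in addition that $x=x'$ or $y=y'$.
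Thus $G\otimes H$ is a subgraph of $G\times H$.
The symbol $\odot$ stands for either product.

Both products are closed, and both internal homs have the graph maps $H\to G$ as vertices.
In $\ghom(H,G)$, the maps $f$ and $g$ are adjacent if they are \emph{pointwise adjacent}, that is, $f(x)\sim g(x)$ for all $x$.
In $G^H$, they are adjacent if $f(x)\sim g(y)$ whenever $x\sim y$.

\begin{definition}
An \emph{A-homotopy} of length $m$ is a graph map $H\otimes I_m\to G$.
A \emph{strong homotopy} of length $m$ is a graph map $H\times I_m\to G$.
We write $[H,G]_A$ and $[H,G]_\times$ for the corresponding sets of homotopy classes.
\end{definition}

Strong homotopy is the $\times$-homotopy of \cite{Doc}.
Every strong homotopy restricts to an A-homotopy.

The group $A_n(G,v)$ consists of the maps $I_\infty^{\otimes n}\to G$ that equal $v$ outside a finite set, modulo the equivalence relation generated by pointwise adjacency.
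A \emph{path} in $G$ is an eventually constant map from the ray $\{0,1,2,\dots\}$.
Two paths are \emph{homotopic} if they are joined by a finite sequence of pointwise adjacent paths, all with the same endpoints.
Deleting a repeated vertex does not change the homotopy class of a path.
Any two paths with the same endpoints in the contractible graph $I_M\otimes I_c$ are homotopic.

\subsection*{The nerve}

The $k$-cubes of the cubical set $\N_mG$ are the maps $I_m^{\otimes k}\to G$, and $\N_\infty G$ is the colimit of the $\N_mG$.

\begin{theorem}[{\cite[\S\S3--5]{CK24}}]\label{thm:CK}\leavevmode
\begin{enumerate}
\item The cubical set $\N_\infty G$ is a Kan complex, each map $\N_mG\to\N_\infty G$ is a weak equivalence, and $A_n(G,v)\cong\pi_n(\N_\infty G,v)$ naturally.
\item The functors $\N_m$ and $\N_\infty$ preserve finite products and filtered colimits.
\item The functor $\N_m$ has a left adjoint $|-|_m$, which takes geometric products of cubical sets to box products.
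The functors $\N_m$ and $\N_\infty$ are lax monoidal for these products.
\end{enumerate}
\end{theorem}

We write $\N G$ for the space presented by any of these cubical sets.
By (2) and (3), there are natural maps $\N G\times\N H\to\N(G\odot H)$, which are equivalences when $\odot=\times$.
Hence homotopies of graph maps induce homotopies on nerves, and evaluation gives \emph{comparison maps}
\[
\N(G^H)\longrightarrow\Map(\N H,\N G)\longleftarrow\N\ghom(H,G).
\]

A map of spaces is an \emph{$n$-equivalence} if it is bijective on $\pi_k$ for all $k\leq n$ and all basepoints.
Such maps are closed under products, coproducts, homotopy pushouts and transfinite composition.
A space $X$ is \emph{$n$-truncated} if $\pi_k(X,x)=0$ for all $k>n$ and all $x$; in this case, $\Map(-,X)$ takes $n$-equivalences to equivalences.
A space is \emph{truncated} if it is $n$-truncated for some $n$.
A graph map is an $n$-equivalence or a weak equivalence if its nerve is.

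\begin{theorem}[{\cite[Thm.~4.5]{CK26}}]\label{thm:ntypes}
For $n\geq0$, the nerve induces an equivalence from the $\infty$-category of graphs localized at $n$-equivalences to the $\infty$-category of $n$-truncated spaces.
\end{theorem}

We will use this only in Theorem~\ref{thm:hypothesis}.

A \emph{lifting problem} for a map of spaces $Y\to Y'$ is a map $S^j\to Y$, where $j\geq-1$, together with an extension to $D^{j+1}$ of the composite $S^j\to Y'$.
It is \emph{solvable} if this extension lifts to $Y$ up to homotopy relative to $S^j$.
A map is a weak equivalence exactly when all its lifting problems are solvable.

\begin{lemma}\label{lem:LS}
Let $G\subseteq G'$ be a weak equivalence of graphs.
Any countable sets of vertices of $G$ and $G'$ lie in countable induced subgraphs $G_0\subseteq G$ and $G_0'\subseteq G'$ such that $G_0\subseteq G_0'$ is a weak equivalence.
\end{lemma}

\begin{proof}
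The nerve of a countable graph is a countable complex, so an inclusion of countable graphs has countably many lifting problems up to homotopy.
Since the nerve preserves filtered colimits, each of them becomes solvable after adding finitely many vertices of $G$ and $G'$.
Add all these vertices, repeat, and take the union.
\end{proof}

\section{Cylinders and their nerves}\label{sec:cylinders}

\subsection*{Double mapping cylinders}

Given graph maps $G_0\leftarrow F\to G_1$, let $\Cyl_m^\odot(G_0\leftarrow F\to G_1)$ be obtained from $G_0\sqcup(F\odot I_m)\sqcup G_1$ by gluing $F\odot\{0\}$ to $G_0$ and $F\odot\{m\}$ to $G_1$.
The homotopy given by $F\odot I_m$ induces a map from the homotopy pushout of $\N G_0\leftarrow\N F\to\N G_1$ to the nerve of this graph.
For the box product, the next lemma is essentially contained in \cite[\S2]{CK26}.

\begin{lemma}\label{lem:MV}
If $m\geq n+2$, then this map is an $n$-equivalence.
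\end{lemma}

\begin{proof}
Let $D$ be the cylinder and $D\to I_m$ its height function.
Let $U$ and $V$ be the induced subgraphs on heights $[0,m-1]$ and $[1,m]$.
Lowering all positive heights by one is a graph map $U\to U$ that is pointwise adjacent to the identity, so $U$ deformation retracts onto $G_0$.
Likewise, $V$ deformation retracts onto $G_1$, and $U\cap V$ onto a copy of $F$.
As $\N_1U\cap\N_1V=\N_1(U\cap V)$, these retractions identify the map in question with the inclusion $\N_1U\cup\N_1V\subseteq\N_1D$.

The heights of the vertices of a $k$-cube differ by at most $k$.
Hence this subcomplex contains all cubes of dimension less than $m$, and the inclusion is an $(m-2)$-equivalence.
\end{proof}

\subsection*{Spheres and cell attachments}

Let $K^{-1}=\varnothing$, and let $K^j$ be the cubical set obtained from $K^{j-1}\otimes\square^1$ by gluing each end to its own new vertex.
Its geometric realization is $S^j$.
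By Theorem~\ref{thm:CK}, the finite graph $S_m^j=|K^j|_m$ is $\Cyl_m^\otimes(I_0\leftarrow S_m^{j-1}\to I_0)$.
The unit $K^j\to\N_m|K^j|_m$ gives a map $\eta\colon S^j\to\N S_m^j$.

\begin{lemma}\label{lem:spheres}\leavevmode
\begin{enumerate}
\item For all sufficiently large $m$, a given map $S^j\to\N G$ is homotopic to $\N\sigma\circ\eta$ for some graph map $\sigma\colon S_m^j\to G$.
\item If $m\geq n+2$, then $S^j\times\N H\to\N(S_m^j\odot H)$ is an $n$-equivalence for every graph $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), represent the map by a cubical map from $K^j$ to the Kan complex $\N_\infty G$.
Since $K^j$ is finite, this factors through $\N_mG$ for all large $m$, and we take $\sigma$ to be the adjoint.

We prove (2) for the box product by induction, the case $j=-1$ being trivial.
We have $S_m^j\otimes H=\Cyl_m^\otimes(H\leftarrow S_m^{j-1}\otimes H\to H)$, and $S^j\times\N H$ is the homotopy pushout of $\N H\leftarrow S^{j-1}\times\N H\to\N H$.
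The claim therefore follows from the inductive hypothesis and Lemma~\ref{lem:MV}.
For the categorical product, take $H=I_0$ in the case just proved and multiply by $\N H$.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $X$ be a truncated space, $G$ a graph and $\varphi\colon\N G\to X$ a map.
Then $G$ is an induced subgraph of a graph $G'$ such that $\varphi$ extends to a weak equivalence $\N G'\to X$.
\end{proposition}

\begin{proof}
Say $X$ is $n$-truncated.
For each homotopy class of lifting problems for $\varphi$, choose $\sigma\colon S_m^j\to G$ as in Lemma~\ref{lem:spheres}(1), with $m\geq n+2$.
By Lemma~\ref{lem:spheres}(2), the given null-homotopy of $S^j\to X$ extends to one of $\varphi\circ\N\sigma$.
Let
\[
G_1=\Cyl^\otimes_{n+2}\Bigl(G\leftarrow\coprod S_m^j\to\coprod I_0\Bigr),
\]
with one summand for each lifting problem.
By Lemma~\ref{lem:MV}, the map $\varphi$ and these null-homotopies determine an extension $\N G_1\to X$, and all the lifting problems for $\varphi$ become solvable in $\N G_1$.
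Repeat the construction countably many times and let $G'$ be the union.
Every lifting problem for $\N G'\to X$ comes from a finite stage and is solvable at the next one.
\end{proof}

\section{Whitehead graphs}\label{sec:whitehead}

\begin{definition}
A graph $R$ is a \emph{Whitehead graph} if $w^*\colon[H',R]_\times\to[H,R]_\times$ is surjective for every weak equivalence $w\colon H\to H'$ of countable graphs.
\end{definition}

We ask only for surjectivity; injectivity will turn out to be automatic.

\begin{construction}\label{con:L}
Let $W_k$ be the set of $k$-equivalences between graphs whose vertices are natural numbers.
Given a graph $G$ and $n\geq0$, define graphs $G_\alpha$ for $\alpha\leq\omega_1$ as follows.
Put $G_0=G$, and take unions at limit ordinals.
To obtain $G_{\alpha+1}$, attach to $G_\alpha$ the cylinder
\[
\Cyl_{k+2}^\times\bigl(G_\alpha\xleftarrow{f}A\xrightarrow{w}B\bigr)
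\]
for every $k\geq n$, every $w\in W_k$ and every map $f\colon A\to G_\alpha$.
Put $L_nG=G_{\omega_1}$.
This defines a functor $L_n$, and there are natural inclusions $G\subseteq L_{n+1}G\subseteq L_nG$.
\end{construction}

\begin{theorem}\label{thm:replacement}
The graph $L_nG$ is a Whitehead graph, its nerve is $n$-truncated, and $G\to L_nG$ is an $n$-equivalence.
\end{theorem}

\begin{proof}
For fixed $k$, the cylinders attached to $G_\alpha$ form a single double mapping cylinder along a coproduct of $k$-equivalences.
By Lemma~\ref{lem:MV}, attaching it is a $k$-equivalence.
Thus $G\to L_nG$ is a transfinite composite of $n$-equivalences.

A map from a countable graph to $L_nG$ factors through some $G_\alpha$ with $\alpha<\omega_1$.
It therefore extends, up to a strong homotopy of length $n+2$, along every $n$-equivalence of countable graphs.
In particular, $L_nG$ is a Whitehead graph.

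For $j>n$ and $m\geq n+2$, the map $S_m^j\to I_0$ is an $n$-equivalence by Lemma~\ref{lem:spheres}(2), so every map $S_m^j\to L_nG$ is null-homotopic.
By Lemma~\ref{lem:spheres}(1), the groups $\pi_j$ of $\N L_nG$ vanish.
\end{proof}

\begin{remark}\label{rem:size}
All our arguments work with any fixed infinite cardinal in place of $\aleph_0$, but some bound is necessary.
Suppose that a graph $R$ carried a class in $H^1(\N R;\Z/2)$ that pulled back to every such class on every graph.
On a triangle-free graph $H$, the parity of the length of a cycle is such a class.
The fibers of a map $H\to R$ realizing it contain no odd cycles, so $H$ has chromatic number at most $2|R|$.
But triangle-free graphs of arbitrarily large chromatic number exist \cite{ER}.
\end{remark}

\section{Main result}\label{sec:main}

\subsection*{Statement}

\begin{theorem}\label{thm:main}
Let $R$ be a Whitehead graph.
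\begin{enumerate}
\item The nerve $\N R$ is truncated.
\item For every countable graph $H$, the comparison maps
\[
\N(R^H)\longrightarrow\Map(\N H,\N R)\longleftarrow\N\ghom(H,R)
\]
are weak equivalences.
\end{enumerate}
\end{theorem}

We fix $R$ throughout this section.
For part (1), we first show that any A-homotopy into $R$ can be replaced by a strong homotopy of bounded length.
Applied to one coordinate of an element of $A_n(R)$, this shortens that coordinate but lengthens the others by a constant.
Treating the $n$ coordinates in turn would thus produce a box of side $O(n)$, which is too large.
Instead, we split the coordinates into two halves and proceed recursively, which gives side $O(\log n)$.
A lattice argument then shows that such a box is trivial for large $n$.

Part (2) will follow from part (1) and Proposition~\ref{prop:realize}.

\subsection*{Proof of part (1)}

\begin{lemma}\label{lem:uniform}
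There is an integer $c\geq1$ with the following property.
Let $(P,*)$ be a countable pointed graph, and let $h\colon P\otimes I_M\to R$ be constant on $*\otimes I_M$.
Then there is a graph map $K\colon(P\otimes I_M)\times I_c\to R$ such that $K(p,t,0)=h(p,t)$, and such that $K(p,t,c)$ and $K(*,t,s)$ do not depend on $t$.
\end{lemma}

\begin{proof}
Let $Z$ be the quotient of $P\otimes I_M$ collapsing $*\otimes I_M$ to a vertex.
The maps $(p,t)\mapsto(p,\max(t-i,0))$, for $0\leq i\leq M$, show that the projection $Z\to P$ is an A-homotopy equivalence.
The lemma asks for a strong homotopy of length $c$ from $h\colon Z\to R$ to a map that factors through this projection.

Suppose that for each $i\geq1$ there is a map $h_i\colon Z_i\to R$ with no such homotopy of length $i$.
The map $\coprod Z_i\to\coprod P_i$ is a weak equivalence of countable graphs.
Hence $\coprod h_i$ is joined to a map that factors through it by a strong homotopy, of some length $c\geq1$.
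Restricting to $Z_c$ gives a contradiction.
\end{proof}

We fix this $c$, and a vertex $r\in R$.
We say that a map to $R$ is \emph{trivial} wherever it takes the value $r$.

For a pointed graph $(P,*)$, let $P^+$ be obtained by attaching a ray $\{0,1,2,\dots\}$ with $0=*$.
The \emph{depth} $d(p)$ is $0$ for $p\in P$, and is $i$ for the vertex $i$ of the ray.
We write $p\mapsto\bar p$ for the map $P^+\to P$ collapsing the ray.
Let $Y_P\subseteq\ghom(P^+,R)$ be the induced subgraph of maps that are trivial at depth at least $c$.

\begin{lemma}\label{lem:shorten}
Let $P$ be countable, and let $h\colon P\otimes I_M\to R$ be trivial on $*\otimes I_M$.
Extend $h$ trivially over the ray, and regard it as a path in $Y_P$.
This path is homotopic to a path of length $2c$ that defines a graph map $h'\colon P^+\times I_{2c}\to R$.
\end{lemma}

\begin{proof}
Take $K$ as in Lemma~\ref{lem:uniform}, and put
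\[
\widetilde K(p,t,s)=K\bigl(\bar p,\ t,\ \min(s,\max(c-d(p),0))\bigr).
\]
This is a graph map $(P^+\otimes I_M)\times I_c\to R$, and it is trivial when $d(p)\geq c$.
It therefore defines a graph map $I_M\otimes I_c\to Y_P$.
On the side $s=0$, this map is the path $h$.
On the side $s=c$ it is constant, because $K(p,t,c)$ and $K(*,t,s)$ do not depend on $t$.
Hence $h$ is homotopic to the path along the two remaining sides, namely
\[
h'(p,s)=\begin{cases}
\widetilde K(p,0,s)&0\leq s\leq c,\\
\widetilde K(p,M,2c-s)&c\leq s\leq 2c.
\end{cases}
\]
Each half is a graph map on a copy of $P^+\times I_c$, and the two agree at $s=c$.
\end{proof}

\begin{definition}
An \emph{$n$-box} over a pointed graph $P$ is a graph map
\[
f\colon P^+\otimes I_\infty^{\otimes n}\to R
\]
such that $f(p,x)$ is trivial whenever $d(p)$ or $\|x\|_\infty$ is sufficiently large.
Two boxes are \emph{homotopic} if they are joined by a finite sequence of pointwise adjacent boxes.
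A box is \emph{$\ell$-small} if
\begin{itemize}
\item it is a graph map $P^+\times I_\infty^{\times n}\to R$; and
\item $f(p,x)$ is trivial unless $d(p)<2c$ and $0<x_i<\ell$ for all $i$.
\end{itemize}
\end{definition}

Translating a box in the variable $x$ does not change its homotopy class.
The next construction allows us to treat some of the coordinates of a box as parameters.

\begin{construction}\label{con:collapse}
Let $Q$ be a pointed graph, and let $B\subseteq\Z^a$ be a product of finite intervals, with boundary $\partial B$.
Consider the induced subgraph of $Q^+\odot I_\infty^{\odot a}$ on the vertices $(q,x)$ with $q\in Q$ and $x\in B$.
Let $Q_B$ be its quotient collapsing all vertices with $q=*$ or $x\in\partial B$ to a basepoint.
Put
\[
e(q,x)=\max\bigl(d(q),\operatorname{dist}_\infty(x,B)\bigr).
\]
Define $\pi\colon Q^+\odot I_\infty^{\odot a}\to Q_B^+$ by sending $(q,x)$ to its class if $e(q,x)=0$, and to the vertex $e(q,x)$ of the ray otherwise.
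This is a graph map.
Indeed, $e$ changes by at most $1$ along an edge, and a vertex with $e=0$ adjacent to one with $e=1$ has $q=*$ or $x\in\partial B$.

Omitting $Q$, we obtain in the same way a graph map $\pi\colon I_\infty^{\times a}\to(B/\partial B)^+$.
\end{construction}

\begin{proposition}\label{prop:small}
For $n\geq1$, put $\ell_n=2c+6c\lceil\log_2n\rceil$.
Let $P$ be a countable pointed graph, and let $f$ be an $n$-box over $P$ that is trivial on the ray, including the basepoint.
Then $f$ is homotopic to an $\ell_n$-small box.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $P$ at once.
The case $n=1$ is Lemma~\ref{lem:shorten}.
For $n\geq2$, put $a=\lceil n/2\rceil$, $b=\lfloor n/2\rfloor$ and $\ell=\ell_a$, so that $\ell_b\leq\ell$ and $\ell_n=\ell+6c$.
We write the coordinates as $(x,y)\in\Z^a\times\Z^b$.

\emph{Shortening $y$.}
Choose $B\subseteq\Z^a$ such that $f$ is trivial unless $x\in B\setminus\partial B$.
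Apply Construction~\ref{con:collapse} to $P$ and $B$, with $\odot=\otimes$.
Then $f$ is the pullback along $\pi$ of a $b$-box over $P_B$ that is trivial on the ray.
By induction, that box is homotopic to an $\ell$-small one.
Pulling back the homotopy, we find that $f$ is homotopic to a graph map
\[
f_1\colon\bigl(P^+\otimes I_\infty^{\otimes a}\bigr)\times I_\infty^{\times b}\to R
\]
that is trivial unless $d(p)<2c$, $y\in(0,\ell)^b$ and $x$ lies in a bounded set.

\emph{Shortening $x$.}
The domain of $f_1$ contains $(P^+\times I_\infty^{\times b})\otimes I_\infty^{\otimes a}$ as a subgraph with the same vertices.
Let $Q\subseteq P^+$ consist of the vertices of depth at most $2c$, pointed at the vertex $2c$ of the ray.
Thus $Q^+=P^+$ as graphs.
Apply Construction~\ref{con:collapse} to $Q$ and $B'=[0,\ell]^b$, with $\odot=\times$.
Then $f_1$ is the pullback of an $a$-box over $Q_{B'}$ that is trivial on the ray.
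By induction again, $f_1$ is homotopic to a graph map
\[
f_2\colon P^+\times I_\infty^{\times n}\to R
\]
that is trivial unless $d(p)<4c$, $x\in(0,\ell)^a$ and $y\in(-2c,\ell+2c)^b$.

\emph{Shortening the ray.}
Let $B''\subseteq\Z^n$ be a cube of side $\ell+4c$ such that $f_2$ is trivial unless $(x,y)\in B''\setminus\partial B''$.
The restriction of $f_2$ to the ray of $P^+$ defines a map
\[
h\colon(B''/\partial B'')\otimes I_{4c}\to R,
\]
which is trivial at the basepoint and at time $4c$.
Apply Lemma~\ref{lem:shorten} to $h$, and pull the resulting homotopy back along $\pi\colon I_\infty^{\times n}\to(B''/\partial B'')^+$.
This homotopy is constant at the vertex $0$ of the ray of $P^+$, so it extends by the constant homotopy over $P$.
It ends at a box $f_3$ that agrees with $f_2$ over $P$ and is given by $h'$ over the ray.

Every edge of $P^+\times I_\infty^{\times n}$ lies over $P$ or over the ray, so $f_3$ is a graph map on this product.
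It is trivial if $d(p)\geq2c$ or if $(x,y)$ is at distance at least $c$ from $B''$.
Hence a translate of $f_3$ is $(\ell+6c)$-small.
\end{proof}

\begin{lemma}\label{lem:hadamard}
Let $\ell\geq1$, and let $f\colon I_\infty^{\times n}\to R$ be a graph map that is trivial outside $(0,\ell)^n$.
If $n\geq2\ell^2$, then the restriction of $f$ to $I_\infty^{\otimes n}$ represents the trivial element of $A_n(R,r)$.
\end{lemma}

\begin{proof}
Call an affine map $\lambda(y)=Ay+v$ of $\mathbb{R}^n$ \emph{admissible} if $\det A>0$ and all entries of $A$ lie in $[-1,1]$.
For such $\lambda$, put $f_\lambda(y)=f(\lfloor\lambda(y)\rfloor)$, where rounding is coordinatewise.
If $\|z-z'\|_\infty\leq1$, then $\lfloor z\rfloor\sim\lfloor z'\rfloor$ in $I_\infty^{\times n}$.
Hence $f_\lambda$ is a graph map $I_\infty^{\otimes n}\to R$, and it is trivial outside a finite set.

We claim that its class does not depend on $\lambda$.
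The admissible maps form a path-connected space, since a path in $GL_n^+(\mathbb{R})$ can be rescaled.
Along a path $\lambda_t$ of admissible maps, all the $f_{\lambda_t}$ are trivial outside one finite set $F\subseteq\Z^n$.
Choose $0=t_0<\dots<t_s=1$ such that $\|\lambda_{t_i}(y)-\lambda_{t_{i+1}}(y)\|_\infty\leq1$ for all $y\in F$.
Consecutive maps $f_{\lambda_{t_i}}$ are then pointwise adjacent, which proves the claim.
As $f=f_{\mathrm{id}}$, it remains to find $\lambda$ with $f_\lambda$ constant.

Let $m$ be the largest power of $2$ not exceeding $n$, so that $m>\ell^2$.
Let $H$ be an $m\times m$ matrix with entries $\pm1$ such that $H^{\mathsf T}H=mI$, for instance a tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.
Changing the sign of a row if necessary, we may assume that $\det H>0$.
For $z\in(\Z+\frac12)^m$, we have
\[
\|Hz\|_\infty\geq\frac{\|Hz\|_2}{\sqrt m}=\|z\|_2\geq\frac{\sqrt m}{2}>\frac\ell2.
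\]
Write $y=(y',y'')\in\mathbb{R}^m\times\mathbb{R}^{n-m}$, let $\mathbf 1=(1,\dots,1)\in\mathbb{R}^m$, and put
\[
\lambda(y)=\Bigl(H\bigl(y'+\tfrac12\mathbf 1\bigr)+\tfrac\ell2\mathbf 1,\ y''\Bigr).
\]
For every $y\in\Z^n$, some coordinate of $\lambda(y)$ lies outside $[0,\ell]$.
Thus $f_\lambda$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $P$ consist of two non-adjacent vertices $p$ and $*$.
A representative of an element of $A_n(R,r)$, placed over $p$, is an $n$-box over $P$ that is trivial on the ray.
By Proposition~\ref{prop:small}, the element is represented by a graph map $I_\infty^{\times n}\to R$ that is trivial outside $(0,\ell_n)^n$.
By Lemma~\ref{lem:hadamard}, we conclude that $A_n(R,r)=0$ whenever
\[
n\geq8c^2\bigl(1+3\lceil\log_2n\rceil\bigr)^2.
\]
This inequality holds for all large $n$, and $c$ does not depend on $r$.
\end{proof}

\begin{remark}
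The proof shows that homotopies of length $c$ force truncation in degree $O(c^2\log^2(c+1))$.
In the other direction, the proof of Theorem~\ref{thm:replacement} shows that one can take $c=n+2$ for $L_nG$.
\end{remark}

\subsection*{Proof of part (2)}

Put $X=\N R$, and use part (1) to choose $n$ such that $X$ is $n$-truncated.
We first show that a solution to an extension problem on nerves can be realized by a graph map.

\begin{lemma}\label{lem:extension}
Let $u\colon F\to H$ be a map of countable graphs, and let $f\colon F\to R$ be a graph map.
Suppose given a map $\psi\colon\N H\to X$ and a homotopy $\theta$ from $\N f$ to $\psi\circ\N u$.
Then there are a graph map $g\colon H\to R$ and a strong homotopy $\beta$ from $f$ to $gu$ such that $(\N g,\N\beta)$ and $(\psi,\theta)$ lie in the same component of the homotopy fiber of
\[
\Map(\N H,X)\to\Map(\N F,X)
\]
over $\N f$.
\end{lemma}

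\begin{proof}
Let $D=\Cyl^\times_{n+2}(R\leftarrow F\to H)$.
By Lemma~\ref{lem:MV}, the triple $(\mathrm{id}_X,\theta,\psi)$ determines a map $\varphi\colon\N D\to X$, which we may take to be the identity on $\N R$.
By Proposition~\ref{prop:realize}, there is a graph $G\supseteq D$ such that $\varphi$ extends to a weak equivalence $\N G\to X$.
It follows that $R\subseteq G$ is a weak equivalence.

By Lemma~\ref{lem:LS}, this restricts to a weak equivalence $R_0\subseteq G_0$ of countable induced subgraphs, where $R_0$ contains $f(F)$ and $G_0$ contains $H$ and the cylinder on $F$.
As $R$ is a Whitehead graph, there are a map $\rho\colon G_0\to R$ and a strong homotopy $\alpha$ from the inclusion $R_0\subseteq R$ to $\rho|_{R_0}$.
Let $g=\rho|_H$.
Let $\beta$ be the homotopy $\alpha f$, followed by the restriction of $\rho$ to the cylinder on $F$.

The restriction map $\Map(\N G_0,X)\to\Map(\N R_0,X)$ is an equivalence.
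Hence $\N\alpha$ extends to a homotopy from $\varphi|_{\N G_0}$ to $\N\rho$.
Restricting this homotopy to $H$ and to the cylinder on $F$ gives the required path in the homotopy fiber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $E$ be $R^H$ or $\ghom(H,R)$, and let $\odot$ be the corresponding product.
Consider a lifting problem for the comparison map $\N E\to\Map(\N H,X)$.
By Lemma~\ref{lem:spheres}(1), we may assume that its map $S^j\to\N E$ is induced by a graph map $\sigma\colon S_m^j\to E$ with $m\geq n+2$.
Let $f\colon S_m^j\odot H\to R$ be the adjoint of $\sigma$, and let $u\colon S_m^j\odot H\to H$ be the projection.

The rest of the lifting problem amounts to a map $\psi\colon\N H\to X$ and a homotopy between the composites of $\N f$ and of $\psi\circ\N u$ with the map $S^j\times\N H\to\N(S_m^j\odot H)$.
By Lemma~\ref{lem:spheres}(2), this comes from a homotopy $\theta$ from $\N f$ to $\psi\circ\N u$.

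Apply Lemma~\ref{lem:extension} to obtain $g\colon H\to R$ and $\beta\colon(S_m^j\odot H)\times I_k\to R$.
The restriction of $\beta$ to $(S_m^j\otimes I_k)\odot H$ is adjoint to an A-homotopy from $\sigma$ to the constant map at the vertex $g$ of $E$.
This gives a null-homotopy of $S^j\to\N E$.
Since $(\N g,\N\beta)$ and $(\psi,\theta)$ lie in the same component, it solves the lifting problem.
(For $j=-1$, the same argument gives surjectivity on components.)
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection*{The homotopy hypothesis for Whitehead graphs}

The main theorem first shows that several natural definitions agree.

\begin{corollary}\label{cor:equivalent}
For a graph $R$, the following are equivalent:
\begin{enumerate}
\item $R$ is a Whitehead graph;
\item every weak equivalence $H\to H'$ of countable graphs induces a weak equivalence $R^{H'}\to R^H$;
\item $\N(R^H)\to\Map(\N H,\N R)$ is a weak equivalence for every countable $H$.
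\end{enumerate}
When these hold, $[H,R]_\times=[H,R]_A\cong[\N H,\N R]$ for every countable $H$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $(1)\Rightarrow(3)$, and $(3)\Rightarrow(2)$ is immediate.
For $(2)\Rightarrow(1)$, take connected components.
The last statement is Theorem~\ref{thm:main}(2) on components.
\end{proof}

Let $\Wh\subseteq\Graph$ be the full subcategory of Whitehead graphs.

\begin{theorem}\label{thm:hypothesis}
The nerve induces an equivalence from the localization of $\Wh$ at weak equivalences to the $\infty$-category of truncated spaces.
In particular, a space is weakly equivalent to the nerve of a Whitehead graph if and only if it is truncated.
\end{theorem}

\begin{proof}
Let $\Wh_n$ consist of the Whitehead graphs with $n$-truncated nerve.
By Theorem~\ref{thm:replacement}, the functor $L_n\colon\Graph\to\Wh_n$ takes $n$-equivalences to weak equivalences.
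The natural map $G\to L_nG$ is an $n$-equivalence, and it is a weak equivalence when $G\in\Wh_n$.
Hence $L_n$ and the inclusion induce inverse equivalences between $\Wh_n$ localized at weak equivalences and $\Graph$ localized at $n$-equivalences.
By Theorem~\ref{thm:ntypes}, the nerve identifies the former with the $\infty$-category of $n$-truncated spaces.

By Theorem~\ref{thm:main}(1), the category $\Wh$ is the increasing union of the $\Wh_n$.
Localization commutes with filtered colimits, so the result follows on passing to the colimit over $n$.
\end{proof}

\begin{corollary}
A graph admits a weak equivalence to a Whitehead graph if and only if its nerve is truncated.
Every graph has a natural Postnikov tower
\[
G\to\cdots\to L_2G\to L_1G\to L_0G
\]
of Whitehead graphs.
\end{corollary}

\begin{proof}
This follows from Theorems~\ref{thm:replacement} and~\ref{thm:main}(1).
\end{proof}

Graphs with infinitely many non-trivial A-groups exist \cite{Wil}.
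Thus discrete homotopy theory has no analogue of the replacement of an arbitrary simplicial set by a Kan complex.

\subsection*{Brown representability}

\begin{theorem}\label{thm:brown}
For a space $X$, the following are equivalent:
\begin{enumerate}
\item there are a graph $R$ and a bijection $[H,R]_\times\cong[\N H,X]$, natural in the countable graph $H$;
\item $X$ is truncated.
\end{enumerate}
For any such $R$, we also have $[H,R]_A\cong[\N H,X]$.
\end{theorem}

\begin{proof}
Suppose that $X$ is $n$-truncated.
Proposition~\ref{prop:realize}, applied to the empty graph, gives a graph $G$ with $\N G\simeq X$.
By Theorem~\ref{thm:replacement} and Corollary~\ref{cor:equivalent}, the graph $R=L_nG$ satisfies (1).

Conversely, assume (1).
Then $R$ is a Whitehead graph, so $\N R$ is $n$-truncated for some $n$.
Corollary~\ref{cor:equivalent} gives the last assertion of the theorem, together with a bijection
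\[
[\N H,X]\cong[\N H,\N R]
\]
natural in $H$.
By naturality for $H\to I_0$, it matches null-homotopic maps with null-homotopic maps.

We use the following standard fact about the torus $T^j$, for $j\geq1$.
If the composite of the collapse map $T^j\to S^j$ with a map $S^j\to Y$ is null-homotopic, then so is $S^j\to Y$.
This holds because the attaching map of the top cell of $T^j$ becomes null after one suspension.

The nerve of the $5$-cycle $C_5$ is a circle \cite{BKLW,Lut}, so $\N(C_5^{\times k})\simeq T^k$.
Let $k>n$ and $\xi\in\pi_k(X,x)$.
The composite $T^k\to S^k\xrightarrow{\xi}X$ is null on each proper coordinate subtorus.
These subtori are induced by graph maps, so the corresponding map $f\colon T^k\to\N R$ is null on each of them too.

We now deform $f$ to a constant map, one skeleton at a time.
Suppose that $f$ is constant on the $(j-1)$-skeleton.
Each $j$-cell is the top cell of a coordinate subtorus and determines an element of $\pi_j(\N R)$.
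For $j\leq n$, this element vanishes by the fact above, and for $j>n$ the whole group vanishes.
Hence $f$ is null-homotopic, and so is $T^k\to S^k\to X$.
Applying the fact once more gives $\xi=0$.
\end{proof}

Write $H^n(G;A)=H^n(\N G;A)$ for the discrete cubical cohomology of a graph $G$.

\begin{corollary}\leavevmode
\begin{enumerate}
\item For every abelian group $A$ and $n\geq0$, there is a graph $K_{A,n}$ with $H^n(G;A)\cong[G,K_{A,n}]_A$, naturally in the countable graph $G$.
\item For a spectrum $E$, the functor $G\mapsto E^0(\N G)$ on countable graphs is representable up to strong homotopy if and only if $\pi_kE=0$ for all sufficiently large $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:brown} to $X=K(A,n)$ and to $X=\Omega^\infty E$.
\end{proof}

\end{document}
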